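\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hKS}{h_{\rm KS}}
\newcommand{\htop}{h_{\rm top}}

\title{\textbf{From the Extrema of Erratic Functions\\
to the Thermodynamic Formalism of Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint distribution of the extrema of an erratic function, written formally
as a Gibbs distribution, has been proposed as a probe of chaos. We determine
what this thermodynamics measures when the function is a typical smooth
observable of a smooth flow.

For an ergodic measure of dimension $D$, the law of $k$ consecutive spacings has
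a density if $k<D-1$ and is singular if $k>D-1$. In the first case a change of
observable brings it arbitrarily close to the Poisson law or to a random matrix
law, whether or not the flow is chaotic. In the second case the law of $k+1$
spacings determines the flow up to isomorphism.

We then construct the energy function of all the extrema in a long window. Here
the initial state has a smooth density, and the flow has no equilibria and obeys
a generic condition on its closed orbits. At infinite temperature the growth
rate of the partition function is the topological entropy. For Anosov flows it
is Ruelle's pressure at every inverse temperature $\beta\ge0$.

For volume preserving flows the entropy of the extrema per unit time equals the
Kolmogorov--Sinai entropy, and the coexistence of regular and chaotic motion
forces a phase transition. No coarse graining enters these statements.
\end{abstract}

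\tableofcontents

\section{Introduction}

Irregular signals occur throughout science, and often a single function of time
is all that one observes. The usual measures of classical chaos, on the other
hand, are defined in phase space. They include the Lyapunov exponents, the
Kolmogorov--Sinai entropy $\hKS$, the topological entropy $\htop$ and Ruelle's
pressure.

Another approach uses only the extrema of an erratic function. It was introduced
for string amplitudes in \cite{BFSW} and made into a general scheme by
Sonnenschein \cite{Son}. One finds the joint probability density function (PDF)
of $k$ consecutive spacings, compares it with random matrix theory (RMT), writes
it as $e^{-H}$, and reads off an energy and an entropy. As stressed in
\cite{Son}, this rewriting is formal. The one quantitative comparison with a
dynamical entropy made there is for the Bernoulli map, whose peak spacings carry
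a fraction $\eta_{\rm ext}\simeq0.678$ of $\hKS$. That paper leaves open whether
the joint laws separate chaotic, regular and stochastic signals, whether their
thermodynamics is related to that of the underlying dynamics, and how a phase
transition would show up in it.

In this paper we answer these questions for erratic functions generated by
smooth flows in any finite dimension. Let $P_k$ be the law of $k$ consecutive
spacings and $D$ the dimension of the invariant measure. The steps are as
follows.
\begin{itemize}
\item[(i)] The Gibbs form of $P_k$ exists for $k<D-1$ and fails for $k>D-1$.
Beyond this threshold $P_{k+1}$ determines the dynamics (Theorem \ref{T1}).
\item[(ii)] Whenever the Gibbs form exists, a change of observable brings $P_k$
arbitrarily close in total variation to any prescribed stationary PDF
(Theorem \ref{T2}).
\item[(iii)] For smoothly distributed initial states, the extrema in a long
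window of length $L$ do have a Gibbs form on the surface that carries their law.
Our main result (Theorem \ref{T3}) is that the corresponding entropy and
partition function obey
\begin{equation}
\frac{S_L}{L}\to\hKS,\qquad \frac{\ln Z_L(0)}{L}\to\htop,\qquad
\frac{\ln Z_L(\beta)}{L}\to\mathcal P(\beta)\quad(\beta\ge0).
\end{equation}
The first limit is for volume preserving flows and says that
$\eta_{\rm ext}=1$. The last is for Anosov flows, with $\mathcal P$ the Ruelle
pressure. The standing assumptions are (A1) and (A2) of section \ref{S4}.
\item[(iv)] In a mixed phase space the growth rate of $Z_L(\beta)$ is not
analytic in $\beta$.
\end{itemize}

Several earlier works are close to parts of this program. Reconstruction from
delayed values of an observable is due to Takens \cite{Takens} and to Sauer,
Yorke and Casdagli \cite{SYC}. Almost sure reconstruction from more than $D$
delays was proved in \cite{BGS}, and its regularity and Lyapunov exponents were
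studied in \cite{Spiewak}. The identification of a system from its delay
distribution is treated in \cite{BMY}. Theorem \ref{T1} adapts the dimension
count of \cite{BGS} and the classical projection method \cite{Mattila}, and the
test for determinism that it gives is in the spirit of \cite{GP}.
Reconstruction from time intervals was developed in \cite{Sauer,HK,HB}, by
treating the interval as a smooth function of the state. Spacings of extrema are
not of this kind. They jump, and their derivatives diverge, whenever a maximum
and a minimum merge.

That peak repulsion can follow from smoothness alone was argued in \cite{BS},
and RMT-like extrema were found in a free field theory in \cite{AS}. Theorem
\ref{T2} concerns the entire joint PDF. It is a smooth version, in total
variation, of the tower constructions that prescribe finite marginals in ergodic
theory \cite{Kieffer}.

The link between volume growth and entropy is due to Yomdin, Gromov and
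Kozlovski, among others \cite{Yomdin,Gromov,Kozlovski}. R\'enyi entropies defined
by small balls in phase space are known to give the pressure \cite{TV}. The new
estimate behind Theorem \ref{T3} shows that the divergences at merging extrema
add nothing to the exponential growth rates.

Section \ref{S2} defines the distributions, and section \ref{S3} treats a finite
number of spacings. Section \ref{S4} contains the thermodynamics. Section
\ref{S5} applies it to benchmark systems, and section \ref{S6} lists what remains
open. The volume estimate is proved in appendix \ref{App}.

\section{From flows to distributions of extrema}\label{S2}

\subsection{The erratic functions and their extrema}

Let $M\subset\R^m$ be a closed manifold of dimension $d\ge2$, and let $\phi_t$
be the flow of a vector field $X$ on $M$. All data are $C^\infty$. Equilibria are
counted as periodic points. An observable $f:M\to\R$ and an initial state $x$
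define
\begin{equation}
\A_x(t)=f(\phi_tx),\qquad \A_x'(t)=g(\phi_tx),\qquad \A_x''(t)=\kappa(\phi_tx),
\end{equation}
where $g=Xf$ and $\kappa=Xg$. We call the zeros of $\A_x'$ the \emph{zeros of
$x$}. A simple zero is an extremum. Its location $t_j$ is locally a smooth
function of $x$, with differential
\begin{equation}\label{dt}
dt_j(v)=-\frac{dg(D\phi_{t_j}v)}{\kappa(\phi_{t_j}x)},\qquad v\in T_xM .
\end{equation}
The denominator vanishes when two extrema merge. The letters $C,c$ denote
positive constants that do not depend on $x$ or on the length of the time window.

\subsection{Typical observables}

We use prevalence, as in \cite{SYC}. Let $p_a$ be the polynomial on $\R^m$ of
degree at most $6d+5$ with coefficient vector $a\in\R^q$. A statement holds for
\emph{typical} $f$ if, for every smooth $f_0$, it holds for $f=f_0+p_a$ for
Lebesgue almost every $a$.

Polynomials of degree $n(r+1)-1$ realize arbitrary $r$-jets at $n$ distinct
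points. Where $X\ne0$ there are coordinates in which $g=\partial_1f$. This gives
the following interpolation property.
\begin{itemize}
\item[(I)] At up to $2d+2$ distinct points where $X\neq0$, the values of $g$ and
$dg$ can be prescribed freely by the choice of $a$. At one such point, so can all
derivatives of $g$ up to order $d$.
\end{itemize}
Property (I) supplies the rank condition each time we use the next lemma.

\begin{lemma}\label{L1}
Consider $n$ equations $A(w)a=b(w)$ that depend smoothly on a point $w$ of a
manifold, with $A(w)$ of rank $n$. If a subset $W$ has Hausdorff dimension
$\dim_HW<n$, then for almost every $a$ there is no solution $w\in W$.
\end{lemma}

\begin{proof}
Locally one can solve for $n$ coordinates of $a$. The exceptional $a$ therefore
lie in countably many Lipschitz images of subsets of $W\times\R^{q-n}$, and
these have dimension less than $q$.
\end{proof}

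\begin{lemma}\label{L2}
Let $\mu$ be a probability measure carried by a flow-invariant Borel set $Y$ of
non-periodic points. For typical $f$:
\begin{itemize}
\item[(a)] The zeros of $\mu$-almost every $x$ are simple, and their mean number
in $[0,1]$ is finite.
\item[(b)] If $n\ge2$ and $n>\dim_HY$, then $\mu$-almost every $x$ shares $n$
zeros with no other point of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
We fix $x\in Y$, argue for almost every $a$, and apply Fubini's theorem. The
exceptional sets are projections of Borel sets, hence measurable.

(a) A double zero imposes two conditions on one parameter $t$, so Lemma \ref{L1}
excludes it. Next put $e=X/|X|\in\R^m$. Along an orbit $|\dot X|\le C|X|$, so
$|\dot e|\le C$. Hence on any time interval of a fixed small length, some
coordinate satisfies $|e_i|\ge c$. Let $b$ be the coefficient of the $i$-th
linear monomial in $p_a$, and keep the other coefficients in a bounded set. On
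that interval the equation $\nabla f\cdot e=0$ reads $b=\omega(t)$ with
$|\omega'|\le C$. The number of zeros, integrated over $b$, equals
$\int|\omega'|\,dt\le C$. Now integrate over $x$.

(b) We may assume $n\le d+1$. Suppose $y\in Y$ shares the zeros $t_1<\dots<t_n$
with $x$. If $y$ is off the orbit of $x$, the $2n$ points $\phi_{t_i}x$ and
$\phi_{t_i}y$ are distinct. We then have $2n$ conditions on the parameters
$(y,t_1,\dots,t_n)$, which range over a set of dimension less than $2n$.

If $y=\phi_ux$ with $u\ne0$, then $t_1,t_2,t_1+u,t_2+u$ are zeros of $x$. For
$|u|\neq t_2-t_1$ these are four conditions on three parameters. Otherwise they
are three conditions on two parameters. Lemma \ref{L1} excludes every case.
\end{proof}

\subsection{The spacings and their joint laws}

In this subsection and in section \ref{S3}, $\mu$ is an ergodic invariant
probability measure that gives no weight to periodic points. Its dimension is the
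almost everywhere constant value of
\begin{equation}\label{D}
D=\liminf_{r\to0}\frac{\ln\mu(B(x,r))}{\ln r}.
\end{equation}

Suppose $f$ satisfies Lemma \ref{L2}(a). By recurrence, $\A_x$ is not strictly
monotone on any half line, so the extrema continue in both directions. The flow
is thus the suspension of the return map $R$ to the hypersurface
$\Sigma=\{g=0,\ \kappa\ne0\}$. The return time $s$ is the spacing. Let $\nu$ be
the induced ergodic probability measure on $\Sigma$, and let
$\bar s=\int s\,d\nu$. A flow-invariant set of full $\mu$ measure has full $\nu$
measure. We define
\begin{equation}
P_k=\text{the law of }(s_1,\dots,s_k)=(s,\,s\circ R,\dots,s\circ R^{k-1})
\text{ under }\nu .
\end{equation}
By the ergodic theorem, this is the limiting histogram of $k$ consecutive
spacings along almost every orbit.

\section{Joint PDFs of a finite number of spacings}\label{S3}

\subsection{When does the Gibbs form exist?}

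\begin{theorem}\label{T1}
For typical $f$ and every $k\ge1$:
\begin{itemize}
\item[(i)] If $k<D-1$, then $P_k$ has a density. If $\mu$ is absolutely
continuous, this also holds for $k=d-1$.
\item[(ii)] If $k>D-1$, then $P_k$ is singular, and $(s_1,\dots,s_k)$ determines
the point of $\Sigma$ almost surely. The law $P_{k+1}$ determines $(\phi_t,\mu)$
up to measure-theoretic isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Countably many discs $\Delta$ transverse to the flow meet all non-stationary
orbits, and near each of them $\mu=\mu_\Delta\times dt$. Fix $a_0$, a
non-periodic $y_0\in\Delta$, and simple zeros $t_0<\dots<t_k$ of $y_0$. They
continue smoothly to a small product of balls $U\times V$ around $(y_0,a_0)$.
Let $\sigma(y,a)\in\R^k$ be the vector of their spacings. Countably many such
branches account for all tuples of simple zeros. It therefore suffices to show
that, for almost every $a\in V$, the image of $\mu_\Delta|_U$ under
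$\sigma(\cdot,a)$ has a density.

By (I) we can vary $a$ so that $g$ and $\kappa=dg(X)$ stay fixed at the points
$\phi_{t_i}y_0$, while $dg$ changes arbitrarily on the hyperplanes
$D\phi_{t_i}T_{y_0}\Delta$. By \eqref{dt}, the map $a\mapsto D_y\sigma(y_0,a)$ is
then a submersion at $a_0$ into the $k\times(d-1)$ matrices. In particular
$a\mapsto D_y\sigma(y_0,a)v$ is a submersion into $\R^k$, uniformly over unit
vectors $v$. For small $U$ and $V$, the map
$a\mapsto(\sigma(y,a)-\sigma(y',a))/|y-y'|$ is $C^1$ close to one of these. Hence
\begin{equation}\label{trans}
{\rm Leb}\{a\in V:\ |\sigma(y,a)-\sigma(y',a)|\le\eps\}\le C\eps^k|y-y'|^{-k}.
\end{equation}

The measure $\mu_\Delta$ has lower pointwise dimension $D-1>k$ almost
everywhere. So it is a countable sum of measures $\lambda$ with
$\iint|y-y'|^{-k}\,d\lambda\,d\lambda<\infty$. Let $\lambda_a$ be the image of
$\lambda|_U$. Fatou's lemma and \eqref{trans} give
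\[
\int_V\int\liminf_{\eps\to0}\frac{\lambda_a(B(z,\eps))}{\eps^k}\,
d\lambda_a(z)\,da<\infty .
\]
A measure whose lower density is finite almost everywhere is absolutely
continuous \cite[Theorem 2.12]{Mattila}. This proves the first claim.

If $k=d-1$, the submersion property gives $\det D_y\sigma\neq0$ for Lebesgue
almost every $(y,a)$. An absolutely continuous $\mu_\Delta$ then has an
absolutely continuous image.

(ii) Let $Y$ be the set of non-periodic points at which \eqref{D} holds. It is
invariant, has full measure, and satisfies $\dim_HY\le D<k+1$. The
$(k+1)$-tuples of simple zeros of points of $Y$ lie in countably many smooth
images of subsets of $Y$, so they form a Lebesgue null set. This set is invariant
under a common translation of all the zeros. Hence the corresponding spacing
vectors form a null set in $\R^k$, and $P_k$ is singular.

By Lemma \ref{L2}(b), the points of $Y$ that share $k+1$ zeros with no other
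point of $Y$ have full $\mu$ measure. They form an invariant set, which therefore
has full $\nu$ measure. Two points of $\Sigma$ with the same first $k$ spacings
share $k+1$ zeros, counting $t=0$. So $(s_1,\dots,s_k)$ is injective on a set of
full $\nu$ measure, and $s_{k+1}=\Theta(s_1,\dots,s_k)$ for a measurable function
$\Theta$, which can be read off from $P_{k+1}$. The map
\begin{equation}\label{shift}
(s_1,\dots,s_k)\longmapsto\big(s_2,\dots,s_k,\Theta(s_1,\dots,s_k)\big)
\end{equation}
on $(\R^k,P_k)$ is isomorphic to $(R,\nu)$. Its suspension with return time
$s_1$ is isomorphic to the flow.
\end{proof}

This separates the three kinds of signal. Poisson and RMT spacings have densities
for every $k$, whereas for a flow $P_k$ is singular for all
$k\ge\lfloor D\rfloor$. By Abramov's formula the entropy of \eqref{shift} is
$\bar s\,\hKS$, which tells chaotic flows from those of zero entropy. The theorem
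also shows that the differential block entropies of \cite{Son} equal $-\infty$
for all $k>D-1$.

\subsection{What does the Gibbs form tell us when it exists?}

\begin{theorem}\label{T2}
Let $f$ satisfy Lemma \ref{L2}(a), and suppose that $P_k$ has a density. Consider
any stationary sequence of positive spacings with mean $\bar s$ whose
$k$-spacing law $Q_k$ has a density. For every $\eps>0$ there is a smooth
diffeomorphism $\Psi$ of $M$, preserving each orbit and its direction, such that
the $k$-spacing law of $f\circ\Psi$ is within $\eps$ of $Q_k$ in total variation.
\end{theorem}

The flow, the measure and the sequence of heights of the extrema are all left
unchanged.

\begin{proof}
It suffices to reach an error $O(\eps)$. Distances between laws are in total
variation.

\emph{The target.} Choose $\delta<\eps\bar s$ so that $Q_k$ is within $\eps$ of
its histogram on cubes of side $\delta$. Concatenate independent copies of a
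block of more than $k/\eps$ target spacings, divide by $\delta$, and take integer
parts. By the law of large numbers, some realization $b_1,b_2,\dots$ has two
properties. The limiting mean of $\delta b_j$ is at most $\bar s$, and the
limiting frequencies of words of length $k$ are within $\eps$ of the weights of
the histogram.

\emph{The tower.} Let $t_j(y)$ be the time of the $j$-th return of $y\in\Sigma$.
For large $n$, the event $t_n>(1-\eps)n\bar s$ has probability greater than
$1-\eps$. The base in Rokhlin's lemma can be taken independent of a given event
\cite{Shields}. So this event contains a set $B$ with $B,RB,\dots,R^nB$ disjoint
and $(n+1)\nu(B)>1-2\eps$.

Conditioned on $B$, the vector $(s_1,\dots,s_k)$ has a density. For a large
integer $\ell$, the vector $u=\ell\,(s_1,\dots,s_k)\bmod 1$ is therefore within
$\eps$ of uniform on $[0,1)^k$. Choose a compact $K\subset B$ with
$\nu(K)>(1-\eps)\nu(B)$, on which all zeros are simple and no coordinate of $u$
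vanishes. Put $n'=\lfloor(1-3\eps)n\rfloor$ and
\begin{equation}\label{new}
s_j'(y)=\delta\,\big(b_j+u_{j\bmod k}(y)\big),\qquad
t_j'=s_1'+\dots+s_j',\qquad 1\le j\le n' .
\end{equation}
For large $n$ we have $t'_{n'}\le(1+2\eps)n'\bar s<t_n$ on $K$.

\emph{The diffeomorphism.} The functions $t_j$ and $t_j'$ are smooth on a small
neighborhood $U$ of $K$ in $\Sigma$. The map $(y,t)\mapsto\phi_ty$ is a local
diffeomorphism and is injective on the compact set
$\{y\in K,\ 0\le t\le t_n(y)\}$. After shrinking $U$, it embeds
$\{y\in U,\ 0<t<t_n(y)\}$.

Choose increasing diffeomorphisms $w_y$ of $[0,t_n(y)]$, smooth in $y$ and equal
to the identity near the endpoints, with $w_y(t_j')=t_j$ for $j\le n'$. They
exist locally in $y$. The conditions are convex, so a partition of unity joins
the local choices. Let $\theta:U\to[0,1]$ be smooth, compactly supported and
equal to $1$ on $K$. Define
\[
\Psi(\phi_ty)=\phi_{\,\theta(y)w_y(t)+(1-\theta(y))t}\;y ,
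\]
and let $\Psi$ be the identity elsewhere.

\emph{The new law.} Along each orbit, $\Psi$ is an increasing reparametrization
of time. It moves the extrema without creating or destroying any. A fraction
$(n'-k+1)\nu(K)\ge1-O(\eps)$ of all strings of $k$ consecutive spacings is now
given by \eqref{new}. Each such string contains each coordinate of $u$ once. For
uniform $u$, the string starting at $j$ is thus uniform on the cube of side
$\delta$ with corner $\delta(b_j,\dots,b_{j+k-1})$. Averaging over $j$ gives the
histogram of $Q_k$ up to $O(\eps)$.
\end{proof}

A good fit of $P_k$ to a given PDF therefore does not by itself indicate chaos.
To obtain dynamical quantities we turn to the singular laws beyond the threshold.

\section{From the law of all the extrema to thermodynamics}\label{S4}

From now on the initial state has a smooth positive probability density. We
choose a Riemannian metric whose volume is this measure $\mu$. It need not be
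ergodic, and it is assumed invariant only where stated. We make two assumptions
on the flow.
\begin{itemize}
\item[(A1)] There are no equilibria.
\item[(A2)] There are at most countably many closed orbits. On each of them,
every complex eigenspace of $D\phi_\tau$ is one-dimensional, where $\tau$ is the
minimal period.
\end{itemize}
Assumption (A2) is the analog for flows of the generic condition in
\cite{Takens}. It holds for every flow without closed orbits and for every Anosov
flow in dimension three.

\begin{lemma}\label{L3}
For typical $f$:
\begin{itemize}
\item[(a)] We have $\max_{0\le j\le d}|X^jg|\ge c$ on $M$, and every orbit has at
most $C$ zeros per unit time.
\item[(b)] The map $(g,\kappa)$ has rank two on $\Gamma=\{g=\kappa=0\}$. Thus
$\Gamma$ is empty or is a compact submanifold of codimension two.
\item[(c)] There is $L_0$ such that, for all $x$ and $v\in T_xM$, some zero
$t\in(0,L_0)$ of $x$ satisfies $|dg(D\phi_tv)|\ge c|v|$.
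\end{itemize}
\end{lemma}

\begin{proof}
(a) A common zero of $g,Xg,\dots,X^dg$ imposes $d+1$ conditions on $d$
parameters, so there is none. By compactness, on each time interval of a fixed
small length one of these functions does not vanish. Rolle's theorem then allows
at most $d$ zeros in that interval.

(b) The map $(x,a)\mapsto(g,\kappa)$ is a submersion by (I). Apply the parametric
form of Sard's theorem.

(c) Every $\A_x'$ changes sign at arbitrarily late times. Otherwise $\A_x$ would
converge, $f$ would be constant on the $\omega$-limit set of $x$, and all $X^jg$
would vanish there.

Suppose (c) fails. Then there are $(x_n,v_n)\to(x,v)$ with $|v_n|=1$ such that
$|dg(D\phi_tv_n)|<1/n$ at all zeros of $x_n$ in $(0,n)$. A sign change of $\A_x'$
is a limit of zeros of $x_n$. Hence
\begin{equation}\label{blind}
g(\phi_tx)=dg(D\phi_tv)=0\qquad\text{at every sign change }t>0 .
\end{equation}
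If $x$ is not periodic, take $2d$ such times. They impose $4d$ conditions on the
$4d-1$ parameters $(x,v,t_1,\dots,t_{2d})$, which Lemma \ref{L1} excludes.

If $x$ is periodic, let $z$ be the point of its orbit at a sign change, and put
$A=D_z\phi_\tau$. By \eqref{blind}, the $A$-invariant subspace
$\{w:dg(A^jw)=0\text{ for all }j\ge0\}$ is nonzero. Its complexification
therefore contains an eigenvector. Fix a base point $x_0$ of the orbit. By (A2)
it has finitely many eigenvectors $w_i$ up to scale, and we normalize them so
that ${\rm Re}\,w_i\ne0$. We obtain
$g(\phi_tx_0)=dg(D\phi_t\,{\rm Re}\,w_i)=0$ for some $i$ and $t$. These are two
conditions on one parameter, and there are only countably many orbits to
consider.
\end{proof}

\subsection{The energy function}

Let $t_1<\dots<t_N$ be the extrema in $(0,L)$, where $L\ge\max(2,(d+1)L_0)$. Let
$\mathbb P_L$ be their joint law on the disjoint union of the spaces $\R^N$. By
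Lemma \ref{L3} we have $d+1\le N\le CL$, and the map $x\mapsto(t_1,\dots,t_N)$ is
a smooth immersion on an open set of full volume. Denote its image by
$\Omega_L$. Lemma \ref{L2}(b), with $Y$ the set of all non-periodic points and
$n=d+1$, shows that the map is injective outside a null set. The area formula now
gives the Gibbs form
\begin{equation}\label{gibbs}
d\mathbb P_L=e^{-H_L}\,d\mathcal H^d\big|_{\Omega_L},\qquad
H_L=\ln J_L,\qquad
J_L^2=\det\sum_{j=1}^Ndt_j\otimes dt_j ,
\end{equation}
where $\mathcal H^d$ is $d$-dimensional area in $\R^N$. The first equation
determines $\Omega_L$ and $H_L$, up to null sets, from the law of the extrema
alone.

As in \cite{Son}, we vary the temperature at fixed energy function, with the
observed law at $\beta=1$:
\begin{equation}
S_L=\langle H_L\rangle,\qquad
Z_L(\beta)=\int_{\Omega_L}e^{-\beta H_L}d\mathcal H^d=\int_MJ_L^{1-\beta}d\mu,
\qquad \Phi(\beta)=\limsup_{L\to\infty}\frac{\ln Z_L(\beta)}{L}.
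\end{equation}
Here $S_L$ is the entropy of an integer-dimensional singular law in the sense of
\cite{KPRH}. Changing the unit in which the $t_j$ are recorded shifts $H_L$ by a
constant independent of $L$. The usual ambiguity of differential entropy thus
drops out of the rates.

Let $\chi(x)$ be the sum of the positive Lyapunov exponents at $x$, counted with
multiplicity. For an Anosov flow, Ruelle's pressure is
\begin{equation}
\mathcal P(\beta)=\sup_{\mu'}\Big(\hKS(\mu')-\beta\int\chi\,d\mu'\Big),
\end{equation}
where $\mu'$ runs over the invariant probability measures.

\begin{theorem}\label{T3}
Assume (A1) and (A2), and let $f$ be typical.
\begin{itemize}
\item[(i)] If $\mu$ is invariant, then $H_L/L\to\chi$ almost everywhere and in
the mean, and $S_L/L\to\hKS(\mu)$.
\item[(ii)] We have $L^{-1}\ln Z_L(0)\to\htop$.
\item[(iii)] If the flow is Anosov, then
$L^{-1}\ln Z_L(\beta)\to\mathcal P(\beta)$ for every $\beta\ge0$.
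\item[(iv)] Suppose that $\mu$ is invariant and $\chi=0$ on a set of positive
volume. Then $\Phi$ is finite on $[0,\infty)$ and vanishes for $\beta\ge1$. If
$\htop>0$, it is not real analytic on $(0,\infty)$. If $\hKS(\mu)>0$, its
derivative jumps at $\beta=1$ by at least $\hKS(\mu)$.
\end{itemize}
\end{theorem}

The proof uses a lower and an upper bound on $J_L$. Apply Lemma \ref{L3}(c) at
$x$ and at $\phi_{L-L_0}x$. Since $\kappa$ is bounded, \eqref{dt} gives
$\sum_jdt_j(v)^2\ge c\,(|v|^2+|D\phi_Lv|^2)$. Therefore
\begin{equation}\label{lower}
J_L\ge c\,\Lambda_L,\qquad \Lambda_L(x)=\prod_{i=1}^d\max(1,\alpha_i),
\end{equation}
where the $\alpha_i$ are the singular values of $D_x\phi_L$.

There is no matching pointwise upper bound, because of the denominator in
\eqref{dt}. What holds instead is an integrated bound on the Bowen balls
\[
B_L(x,\rho)=\{y:\ {\rm dist}(\phi_tx,\phi_ty)\le\rho\ \text{ for }0\le t\le L\}.
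\]

\begin{lemma}\label{L4}
For every $\eps>0$ there are $\rho>0$ and $C$ such that, for all $x$ and $L$,
\begin{equation}\label{upper}
\int_{B_L(x,\rho)}J_L\,d\mu\le Ce^{\eps L}.
\end{equation}
\end{lemma}

We prove this in appendix \ref{App}. The next four subsections prove the four
parts of Theorem \ref{T3}.

\subsection{The entropy}

By the Oseledets theorem, $L^{-1}\ln\Lambda_L\to\chi$ almost everywhere. So
\eqref{lower} gives $\liminf H_L/L\ge\chi$.

For the opposite bound, put
$\xi_L(x)=\min_{0\le t\le L}(|g|+|\kappa|)(\phi_tx)$. If $\xi_L(x)<\xi\le1$, then
during $[0,L+1]$ the orbit spends a time at least $\xi$ in the set
$\{|g|+|\kappa|<C\xi\}$. This set has volume at most $C\xi^2$ by Lemma
\ref{L3}(b). Invariance of $\mu$ gives
\begin{equation}\label{xi}
\mu\{\xi_L<\xi\}\le CL\,\xi .
\end{equation}
By the Borel--Cantelli lemma, almost surely $\xi_n\ge n^{-3}$ for all large
integers $n$.

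For a basis $v_1,\dots,v_d$ of $T_xM$ spanning unit volume, Hadamard's inequality
and \eqref{dt} give
\begin{equation}
J_L\le\Big(\frac{C\sqrt L}{\xi_L}\Big)^{d}\,
\prod_{i=1}^d\ \max_{0\le t\le L}|D\phi_tv_i| .
\end{equation}
An Oseledets basis yields $\limsup H_L/L\le\chi$. An orthonormal basis, together
with \eqref{lower}, yields $-C\le H_L\le CL+d\ln^+(1/\xi_L)$. The last term has
mean $O(\ln L)$ by \eqref{xi}. So $H_L/L$ also converges in the mean. Pesin's
formula $\int\chi\,d\mu=\hKS(\mu)$ for a smooth invariant measure \cite{Pesin}
completes the proof of (i).

\subsection{Infinite temperature}

Kozlovski's formula \cite{Kozlovski} states that
$L^{-1}\ln\int\Lambda_L\,d\mu\to\htop$ for every $C^\infty$ system. With
\eqref{lower} it gives the lower bound in (ii).

For the upper bound, cover $M$ by at most $Ce^{(\htop+\eps)L}$ Bowen balls of
radius $\rho$ and apply \eqref{upper} to each. This gives
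$Z_L(0)\le Ce^{(\htop+2\eps)L}$ and proves (ii). Since $Z_L(0)$ is the area of
$\Omega_L$, the topological entropy is the growth rate of the area of the set of
allowed configurations of extrema.

\subsection{Arbitrary temperature}

Let the flow be Anosov, and let $J^u_L\le\Lambda_L$ be the Jacobian of $D\phi_L$
on the unstable subspace. We use three standard facts \cite{BR}, valid for small
$\rho$ with constants depending on $\rho$.
\begin{itemize}
\item The function $J^u_L$ varies by a bounded factor on $B_L(x,\rho)$.
\item The volume of $B_L(x,\rho)$ is comparable to $1/J^u_L(x)$.
\item Let $\mathcal N$ be a maximal $(L,\rho)$-separated set and
$W_L=\sum_{x\in\mathcal N}J_L^u(x)^{-\beta}$. The upper and lower exponential
growth rates of $W_L$ tend to $\mathcal P(\beta)$ as $\rho\to0$.
\end{itemize}
Given $\eps$, take $\rho$ small enough for \eqref{upper}. The balls
$B_L(x,\rho)$, $x\in\mathcal N$, cover $M$. For $\beta\ge0$, the bound
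\eqref{lower} gives $J_L^{-\beta}\le CJ^u_L(x)^{-\beta}$ on each of them. Hence
\[
Z_L(\beta)\le C\sum_{x\in\mathcal N}J_L^u(x)^{-\beta}
\int_{B_L(x,\rho)}J_L\,d\mu\le Ce^{\eps L}\,W_L .
\]

The balls $B=B_L(x,\rho/2)$, $x\in\mathcal N$, are disjoint. For $0\le\beta\le1$,
the bound \eqref{lower} gives
\[
\int_BJ_L^{1-\beta}d\mu\ge c\,\mu(B)\,J_L^u(x)^{1-\beta}\ge c\,J_L^u(x)^{-\beta}.
\]
For $\beta>1$, Jensen's inequality and \eqref{upper} give
\[
\int_BJ_L^{1-\beta}d\mu\ \ge\ \mu(B)^\beta\Big(\int_BJ_L\,d\mu\Big)^{1-\beta}
\ \ge\ c\,e^{-\eps(\beta-1)L}J_L^u(x)^{-\beta}.
\]
In both cases $Z_L(\beta)\ge c\,e^{-\eps\beta L}W_L$. Letting $\eps$ and $\rho$
tend to zero proves (iii).

\subsection{The phase transition}

For $0\le\beta\le1$, Jensen's inequality gives $Z_L(\beta)\le Z_L(0)^{1-\beta}$.
In the other direction we use \eqref{lower}, the bounds $1\le\Lambda_L\le e^{CL}$
and Kozlovski's formula. The result is
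\begin{equation}\label{bounds}
\max(0,\ \htop-C\beta)\ \le\ \Phi(\beta)\ \le\ (1-\beta)\,\htop,
\qquad 0\le\beta\le1 .
\end{equation}

For $\beta\ge1$, \eqref{lower} gives $Z_L(\beta)\le C$. Under the hypothesis of
(iv), part (i) shows that $\mu\{H_L\le\eps L\}\ge c$ for large $L$. Hence
$Z_L(\beta)\ge c\,e^{-\eps(\beta-1)L}$ for every $\eps$, and $\Phi(\beta)=0$.

If $\htop>0$, then $\Phi$ is positive for small $\beta$ and vanishes on
$[1,\infty)$, so it is not analytic. Finally, $\Phi$ is convex, and Jensen's
inequality gives $\ln Z_L(\beta)\ge(1-\beta)S_L$. The left derivative of $\Phi$
at $\beta=1$ is thus at most $-\hKS(\mu)$, while the right derivative is zero.
This proves (iv) and completes the proof of Theorem \ref{T3}.

At low temperature the Gibbs weight is dominated by orbits with little
stretching. The same mechanism is known for the R\'enyi entropies of intermittent
maps \cite{STCK}.

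\section{Benchmark systems}\label{S5}

\subsection{Quasi-periodic motion}

Take a linear flow on a $d$-torus with rationally independent frequencies. By
Theorems \ref{T1} and \ref{T2}, it has smooth observables whose law of $d-1$
spacings, rescaled to unit mean, is as close as we wish to the bulk law of the
GOE, the GUE or the GSE. For typical observables, however, $P_d$ is singular.
Theorem \ref{T3} and \eqref{bounds} give $S_L/L\to0$ and $\Phi(\beta)=0$ for all
$\beta\ge0$.

\subsection{Free motion on a negatively curved surface}

The geodesic flow of a closed surface of negative curvature is a volume
preserving Anosov flow with $d=3$. It has observables whose $P_2$, and hence
whose distribution of spacing ratios, is arbitrarily close to the Poisson one.
For typical observables $P_3$ is singular, $P_4$ determines the flow up to
isomorphism, and $\Phi=\mathcal P$. The energy per unit time, $-\Phi'(\beta)$, is
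the positive Lyapunov exponent of the equilibrium state at inverse temperature
$\beta$. The entropy $\Phi-\beta\Phi'$ is the Kolmogorov--Sinai entropy of that
state. For constant curvature $-1$ one has $\Phi(\beta)=1-\beta$.

\subsection{A mixed phase space}

Suspend a smooth area preserving map that has a horseshoe and a set of invariant
KAM circles of positive area. Assumption (A2) holds if all periodic points are
hyperbolic or elliptic, which is generic \cite{Robinson}. The horseshoe gives
$\htop>0$, and $\chi=0$ on the circles. So the thermodynamics of the extrema has
a phase transition at some $\beta_c\in(0,1]$.

\section{Summary and open questions}\label{S6}

Table \ref{tab} collects the results for typical observables. A fixed level $k$
of the hierarchy can be made to imitate any stationary PDF once $D>k+1$. The
levels beyond $D-1$ determine the flow. In the cases covered by Theorem
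\ref{T3}(i)--(iii), their thermodynamic limit is independent of the observable
and reproduces the entropies and the pressure of the dynamics.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
System & $P_k$ has a density & $\lim S_L/L$ & $\Phi(\beta)$, $\beta\ge0$\\ \hline
Poisson or RMT spacings & all $k$ & -- & --\\
Quasi-periodic flow & $k\le d-1$ & $0$ & $0$\\
Volume preserving Anosov flow & $k\le d-1$ & $\hKS>0$ & $\mathcal P(\beta)$\\
Mixed phase space & -- & $\hKS$ & not analytic\\ \hline
\end{tabular}
\caption{Thermodynamics of the extrema. The flows obey (A1) and (A2).}
\label{tab}
\end{table}

Several questions are not settled here.
\begin{itemize}
\item Theorem \ref{T1} does not decide the case $k=D-1$ for a singular measure of
integer dimension.
\item For flows that are not Anosov, we have only bounds on $\Phi(\beta)$ for
$0<\beta<1$.
\item All the results concern functions generated by a finite-dimensional flow.
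They do not cover string amplitudes, quantum spectra, or erratic functions of
several variables.
\end{itemize}

\appendix
\section{The volume estimate}\label{App}

We prove Lemma \ref{L4}, using only parts (a) and (b) of Lemma \ref{L3}. Call a
map $\psi:[0,1]^\ell\to M$ an \emph{$r$-chart} if the derivatives of orders
$1,\dots,r$ of $(u,t)\mapsto\phi_t\psi(u)$, for $0\le t\le L$, are bounded by a
constant independent of $L$ and $\psi$. For a chart we write
$F(u,t)=g(\phi_t\psi(u))$. We need two published results.
\begin{itemize}
\item[(Y)] The reparametrization theorem \cite{Yomdin,Gromov,Buzzi}, applied to
the $C^\infty$ map $\phi_1$. For every $r$ and $\eps>0$ there are $\rho>0$ and
$C$ such that each ball $B_L(x,\rho)$ is covered by the images of at most
$Ce^{\eps L}$ $r$-charts of dimension $d$.
\item[(W)] The tube bound \cite{Wongkew,YC}. Let $\mathcal R\subset\R^d$ be
semialgebraic of dimension less than $d$. The points of a unit cube within
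distance $\varrho$ of $\mathcal R$ have volume at most $C\varrho$. Here $C$
depends only on $d$ and on the number and degrees of the polynomials defining
$\mathcal R$.
\end{itemize}
The first two steps use Yomdin's method of replacing a smooth function by its
Taylor polynomials on small cubes \cite{YC}.

\subsection{Nearly merging extrema occupy a small set of times}

Let $E_\eta$ be the set of $\mathbf t\in[0,L]^d$ for which some $x\in M$ satisfies
\[
g(\phi_{t_i}x)=0\quad(i=1,\dots,d),\qquad \min_i|\kappa(\phi_{t_i}x)|<2\eta .
\]
We claim that, with $C_0$ depending only on the flow and on $f$,
\begin{equation}\label{sard}
{\rm Leb}(E_\eta)\le e^{C_0L}\,\eta^{1/(2d)} .
\end{equation}

If $\Gamma$ is empty, so is $E_\eta$ for small $\eta$, and the claim is trivial.
Otherwise Lemma \ref{L3}(b) gives ${\rm dist}(z,\Gamma)\le C(|g|+|\kappa|)(z)$.
Move the point $\phi_{t_i}x$ with the smallest $|\kappa|$ to $\Gamma$ and flow
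back. This produces $x'\in\bigcup_{0\le t\le L}\phi_{-t}\Gamma$ with
\[
|g(\phi_{t_i}x')|\le\zeta:=e^{CL}\eta\qquad(i=1,\dots,d).
\]
We may assume that $\zeta$ is smaller than a fixed constant, since otherwise
\eqref{sard} follows from ${\rm Leb}(E_\eta)\le L^d$.

Put $r_0=4d^2$. Derivatives of $\phi_t$ up to order $r_0$ grow at most
exponentially. Cut $\Gamma\times[0,L]$ into pieces of size $e^{-CL}$ and rescale
them. This covers the possible $x'$ by $e^{CL}$ $r_0$-charts of dimension $d-1$.

Fix one chart. Cut the domain $[0,1]^{d-1}\times[0,L]^d$ of $(u,\mathbf t)$ into
at most $CL^d\zeta^{-(2d-1)/r_0}$ boxes of side at most $\zeta^{1/r_0}$. On a
box, let $p_i(u,t_i)$ be the Taylor polynomial of degree $r_0-1$ of $F(u,t_i)$.
Then $|p_i-F|\le C\zeta$. By Lemma \ref{L3}(a) we also have
$\max_{0\le j\le d}|\partial_t^jp_i|\ge c/2$ throughout the box. In particular no
$p_i(u,\cdot)$ vanishes identically.

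At the point representing $(x',\mathbf t)$ we have $|p_i|\le C\zeta$, so
$|\partial_t^jp_i|\ge c/2$ for some $1\le j\le d$. A polynomial $p$ of degree less
than $r_0$ satisfies $|p^{(j)}(t)|\le(r_0/\varrho)^j|p(t)|$, where $\varrho>0$ is
the distance from $t$ to its nearest complex root. Hence $t_i$ is within
$C\zeta^{1/d}$ of a complex root of $p_i(u,\cdot)$. It follows that $\mathbf t$ is
within $C\zeta^{1/d}$ of
\[
\mathcal R=\big\{({\rm Re}\,z_1,\dots,{\rm Re}\,z_d):\
p_1(u,z_1)=\dots=p_d(u,z_d)=0\ \text{ for some $u$ of the box}\big\}.
\]
There are finitely many roots above each $u$, so $\dim\mathcal R\le d-1$. By the
Tarski--Seidenberg theorem, $\mathcal R$ is semialgebraic of bounded complexity.
By (W), the box contributes at most $C\zeta^{1/d}$. Summing over boxes and charts,
\[
{\rm Leb}(E_\eta)\le e^{CL}\,\zeta^{\frac1d-\frac{2d-1}{4d^2}}
\le e^{CL}\,\zeta^{1/(2d)},
\]
which proves \eqref{sard}.

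\subsection{Counting nondegenerate solutions}

Let $r>3$, and let $G:[0,1]^d\to\R^d$ have $C^r$ norm at most $C$. We claim that
\begin{equation}\label{count}
\#\{u:\ G(u)=0,\ |\det DG(u)|\ge\theta\}\le C\,\theta^{-2d/(r-1)} .
\end{equation}
It suffices to treat small $\theta$. Extend $G$ to a neighborhood of the cube
with comparable norm. At a zero $u_0$ counted in \eqref{count}, the matrix
$A=DG(u_0)$ satisfies $\|A^{-1}\|\le C/\theta$. So $\|A^{-1}DG-I\|\le1/4$ on
$B(u_0,3c\theta)$ for a small $c$, and $G$ is injective on that ball. The balls
$B(u_0,c\theta)$ around the different zeros are therefore disjoint.

Suppose that $\|p-G\|_{C^1}\le c'\theta^2$ on one of these balls, with $c'$
small. Then $u\mapsto u-A^{-1}p(u)$ is a contraction of the ball into itself, and
$p$ has a nondegenerate zero in it.

Now cut $[0,1]^d$ into cubes of side about $c''\theta^{2/(r-1)}$, which is much
larger than $\theta$. For small $c''$, the Taylor polynomial $p$ of degree $r-1$
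has the required accuracy on the doubled cube. By B\'ezout's theorem it has at
most $(r-1)^d$ nondegenerate zeros. Summing over the cubes gives \eqref{count}.

\subsection{The area of the image of a Bowen ball}

Let $\psi$ be an $r$-chart of dimension $d$, and put
\[
\mathcal Z=\{(u,\mathbf t)\in[0,1]^d\times(0,L)^d:\
F(u,t_i)=0\ne\partial_tF(u,t_i)\ \text{ for all }i\}.
\]
This set is locally a graph over $u$. By Lemma \ref{L3}(a) it has at most $CL^d$
points above each $u$. The Cauchy--Binet formula applied to \eqref{gibbs} gives
$J_L\le\sum_{j_1<\dots<j_d}|dt_{j_1}\wedge\dots\wedge dt_{j_d}|$. Hence
\begin{equation}\label{CB}
\int_{\psi([0,1]^d)}J_L\,d\mu\le\int_{\mathcal Z}|dt_1\wedge\dots\wedge dt_d| .
\end{equation}
With $G_{\mathbf t}(u)=(F(u,t_1),\dots,F(u,t_d))$, we have on $\mathcal Z$
\[
|dt_1\wedge\dots\wedge dt_d|
=\frac{|\det DG_{\mathbf t}(u)|}{\prod_i|\partial_tF(u,t_i)|}\,du .
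\]

For each dyadic $\eta\le C$, consider the part of $\mathcal Z$ where
$\eta\le\min_i|\partial_tF(u,t_i)|<2\eta$. Where
$|\det DG_{\mathbf t}|<\eta^{d+1}$, we integrate over $u$ and obtain at most
$CL^d\eta$. On the rest we integrate over $\mathbf t$, which lies in $E_\eta$,
and bound the number of points above $\mathbf t$ by \eqref{count}. This gives at
most
\[
C\eta^{-\gamma}\,{\rm Leb}(E_\eta),\qquad \gamma=\frac{2d(d+1)}{r-1}.
\]

Take $r$ so large that $4d\gamma\le1$. The geometric mean of \eqref{sard} and the
trivial bound $L^d$, with weights $4d\gamma$ and $1-4d\gamma$, gives
\[
{\rm Leb}(E_\eta)\le L^d\,e^{4d\gamma C_0L}\,\eta^{2\gamma}.
\]
The sum over dyadic $\eta$ therefore converges, and \eqref{CB} is at most
$CL^de^{4d\gamma C_0L}$. Since $C_0$ does not depend on $r$, we can choose $r$
with $4d\gamma C_0<\eps/3$. By (Y), a Bowen ball of sufficiently small radius is
covered by $Ce^{\eps L/3}$ such charts. Summing over them proves \eqref{upper}.
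\qed

\end{document}
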